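\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\title[Local search allocation with many balls]{Balls into bins via local search: the heavily loaded case on vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound the gap between the largest and the smallest load in local search allocation on vertex-transitive graphs with $n$ vertices, uniformly in the number of balls. On bounded degree expanders the gap has order $\log\log n$, on the hypercube it is bounded, and on tori of every dimension $d\geq 2$ it is polylogarithmic in $n$.
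\end{abstract}
\maketitle

\section{Introduction}
We study the following process on a finite connected graph $G$ with $n$ vertices. Balls are born one at a time at independent uniform vertices. As long as its current vertex has a neighbor of strictly smaller load, a ball moves to a neighbor of least load, with ties broken uniformly at random. It is placed where it stops. This is \emph{local search allocation}. We write $h_m(x)$ for the load of $x$ after $m$ balls, with $h_0\equiv0$, and we are interested in
$$\gap(h_m)=\max_x h_m(x)-\min_x h_m(x).$$

The process was introduced by Bogdan, Sauerwald, Stauffer and Sun \cite{BSSS} as a local alternative to the two-choice scheme of \cite{ABKU}. For $m=n$ they showed that the maximum load has order $\log\log n$ on bounded degree expanders and order $(\log n/\log\log n)^{1/(d+1)}$ on $d$-dimensional grids, and that it is bounded on regular graphs of at least logarithmic degree. Bringmann, Sauerwald, Stauffer and Sun \cite{BrSSS} treated general graphs of bounded degree and the cover time. For $m\geq n$ they bound the maximum load by a constant multiple of $m/n$ plus a term depending on the graph.

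These results leave open the size of the gap in the heavily loaded case $m\gg n$. Neighboring loads differ by at most one, so the gap is at most the diameter. We know of no bound of smaller order that holds for all $m$ on expanders, hypercubes or tori.

For the two-choice scheme, the corresponding problem was solved by Berenbrink, Czumaj, Steger and V\"ocking \cite{BCSV}: the maximum exceeds the average by $O(\log\log n)$ for every $m$. For two-choice allocation along the edges of a graph, which is a different process, see \cite{PTW,BF,Ok}. In physics, local search allocation is a form of deposition with surface relaxation \cite{Fa} in which the relaxation has unlimited range.

Our approach is to regard the time at which a vertex reaches a given load as a function of independent exponential variables. We prove a deterministic bound on the gradient of differences of such times. Concentration of measure then gives estimates that do not depend on $m$.

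Throughout, $G$ is vertex-transitive, with degree $\Delta\geq2$ and diameter $D$, and $b_r$ is the number of vertices in a ball of radius $r$. The first result holds on all such graphs.

\begin{theorem}\label{thm:1}
There is an absolute constant $C$ such that the following holds for every integer $R\geq1$.
\begin{enumerate}[(i)]
\item If $b_R\geq C(\Delta D)^9$, then $\PP(\gap(h_m)>10R)\leq n^{-2}$ for every $m$.
\item If $Rb_R\leq\frac18\log n$, then $\PP(\gap(h_m)<R-1)\leq (D+1)n^{-3/4}\log^2n$ for every $m\geq Rn$.
\end{enumerate}
\end{theorem}

In particular, the gap is $\Theta(\log\log n)$ on vertex-transitive expanders of bounded degree and $O(1)$ on the hypercube, see Corollary \ref{cor:app}. The second result concerns tori, where the diameter is a power of $n$.

\begin{theorem}\label{thm:2}
Let $G=(\mathbb Z/L\mathbb Z)^d$ with $d\geq2$ and $L\geq3$. For every $m$, with probability at least $1-n^{-2}$,
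$$
\gap(h_m)\leq C_d\begin{cases}(\log n)^4& \text{if } d=2,\\ \log n&\text{if } d=3,\\ (\log n)^{3/(d+3)}&\text{if } d\geq4.\end{cases}
$$
If $m\geq n\log n$, then $\gap(h_m)\geq c_d(\log n)^{1/(d+1)}$ with probability tending to one as $L\to\infty$.
\end{theorem}

We do not determine the exact power of the logarithm on tori.

The paper has the following structure.
\begin{itemize}
\item Section \ref{sec:pre} sets up the notation and the tools.
\item Section \ref{sec:times} introduces the filling times and computes their gradient.
\item Section \ref{sec:gap} bounds this gradient and proves both theorems.
\end{itemize}
The geometric lemmas are in Appendix \ref{app:A} and the level set estimates are in Appendix \ref{app:B}. The appendices do not use Section \ref{sec:gap}.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
The vertex set is $X$, and $B_r(x)$ is the ball of radius $r$ about $x$. For $t>0$ let
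$$\rho(t)=\min\{r\geq1: b_r\geq\min(t,n)\}\leq D.$$
Constants denoted by $C$ or $\epsilon$ are positive and may change from line to line. They are absolute, except that on tori they may depend on $d$.

\subsection{Cells, probes and potentials}
Balls are placed at local minima. By induction, neighboring loads differ by at most one. Hence a moving ball always goes to a uniformly chosen neighbor whose load is smaller by one.

A \emph{cell} is a pair $(x,k)$ with $x\in X$ and \emph{level} $k\geq1$. Given loads $h$, it is \emph{filled} if $k\leq h(x)$. It is \emph{open} if $k=h(x)+1$ and no neighbor of $x$ has smaller load. A \emph{filling order} is an infinite sequence $c_1,c_2,\dots$ of cells, each of which is open once its predecessors are filled. \emph{Stage} $t$ is the state in which $c_1,\dots,c_t$ are filled. At every stage the gap is at most $D$, so every cell occurs in the order.

\begin{definition}[Probes]
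A \emph{probe} is a pair $i=(x,\omega)$, where $x$ is its birth vertex and $\omega$ assigns to each cell $(y,k)$ an ordering of the neighbors of $y$. The measure $\mu$ on probes is counting measure in $x$ times the law of independent uniform orderings. It is nonatomic and has mass $n$.

To find the \emph{position} of $i$, start at $(x,h(x)+1)$. From $(y,k)$, move to the first unfilled cell $(z,k-1)$ with $z\sim y$, using the ordering at $(y,k)$. Stop when there is none.
\end{definition}

Positions are open cells. The mass of probes at an open cell $(x,k)$ is $n$ times the probability that the next ball is placed at $x$. All probes born at $x$ are among them.

A probe keeps its position until that cell is filled. Indeed, the other cells on its path are not open, so they stay unfilled, and the cells it skipped stay filled.

Fix a filling order. The successive positions of a probe form its \emph{itinerary}. The itinerary of a probe born at $x$ contains $(x,1),(x,2),\dots$ in this order. Let $I_c$ be the set of probes whose itinerary contains $c$, which are the probes at $c$ just before it is filled. Put $r_c=\mu(I_c)\geq1$. For $i\in I_c$, let $c^+(i)$ and $c^-(i)$ be the next and the previous position of $i$.

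\begin{definition}[Potential]
A \emph{source} is a finitely supported function $\phi$ on cells. Its \emph{potential} is the unique finitely supported solution of
\begin{equation}\label{eq:pot}
r_cv(c)=\phi(c)+\int_{I_c}v(c^+(i))\,d\mu(i),
\end{equation}
obtained by backward induction along the filling order. If $\phi\geq0$, we call $v$ a \emph{positive potential} of \emph{mass} $\sum\phi$.
\end{definition}

Let $u_t(i)$ be the value of $v$ at the position of $i$ at stage $t$. With $c=c_t$, we pass from $u_t$ to $u_{t-1}$ by adding $\phi(c)/r_c$ on $I_c$ and then averaging over $I_c$. Therefore
\begin{equation}\label{eq:mass}
\int u_t\,d\mu=\sum_{t'>t}\phi(c_{t'}),\qquad \|u_{t-1}\|_1\leq\|u_t\|_1+|\phi(c_t)|.
\end{equation}
A positive potential is nonnegative and is bounded by its mass. It attains its maximum on the support of its source, since elsewhere it is an average of later values.

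\subsection{Concentration}
Let $F$ be a Lipschitz function of finitely many independent exponential variables of mean one. If $|\nabla F|_2\leq\alpha$ and $|\nabla F|_\infty\leq\beta$ almost everywhere, then by \cite{Ta,BL}
\begin{equation}\label{eq:BL}
\PP(|F-\E F|\geq t)\leq2\exp\big(-\epsilon\min(t^2/\alpha^2,\,t/\beta)\big).
\end{equation}
The product exponential measure satisfies the Poincar\'e inequality with constant $4$. Applying it to the $q/2$-th powers of the positive and negative parts of $F$ minus its median gives the standard bound
\begin{equation}\label{eq:mom}
\|F-\E F\|_{L^q}\leq Cq\,\big\||\nabla F|_2\big\|_{L^q},\qquad q\geq2.
\end{equation}
We also use Freedman's inequality \cite{Fr}. A martingale with increments bounded by $\beta$ and total conditional variance at most $\alpha^2$ gains $t$ or more with probability at most $\exp(-t^2/(2\alpha^2+2\beta t))$.

\section{The filling times}\label{sec:times}
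We construct the process by the usual random time change, see \cite[Chapter 6]{EK}. Give each cell a capacity $\xi_c>0$. Each open cell receives fluid at a rate equal to the mass of the probes positioned there. It is filled at the time $T_c$ when it has received $\xi_c$. Positions depend only on the set of filled cells, so the order in which simultaneous fillings are carried out does not affect $T$.

Take the $\xi_c$ independent and exponential of mean one. By lack of memory, fillings occur at the times of a Poisson process of rate $n$, and the loads after $m$ fillings form the process $(h_m)$.

\begin{proposition}\label{prop:grad}
For a source $\phi$, the function $F(\xi)=\sum_c\phi(c)T_c$ is Lipschitz and depends on finitely many capacities. Almost everywhere, $\partial F/\partial\xi_c=v(c)$, where $v$ is the potential of $\phi$ for the filling order determined by $\xi$.
\end{proposition}
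\begin{proof}
Choose $t$ such that the support of $\phi$ is filled at stage $t$ in every filling order. There are finitely many possible sequences $c_1,\dots,c_t$. If a given one occurs, with ties allowed, then its cells satisfy
\begin{equation}\label{eq:xi}
\xi_c=\int_{I_c}\big(T_c-T_{c^-(i)}\big)\,d\mu(i),
\end{equation}
where $T_{c^-(i)}=0$ if $c$ is the first position of $i$. These equations determine $T_{c_1},\dots,T_{c_t}$ as linear functions of $\xi$. The sequence occurs exactly when these functions are nondecreasing along it and no other cell has received more than its capacity by time $T_{c_t}$. These are finitely many weak linear inequalities.

Thus $F$ is linear on each of finitely many relatively closed polyhedral cones that cover its domain, and so it is Lipschitz. Multiply \eqref{eq:xi} by $v(c)$ and sum by parts along each itinerary. By \eqref{eq:pot} we get $\sum_c v(c)\xi_c=F$ on the cone.
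\end{proof}

For integers $k$ and $R\geq1$, let $E_{k,R}$ be the event that
$$T_{(y,k-3R)}\leq T_{(x,k)}+R\qquad\text{for all }x,y\in X.$$
If $k\leq3R$, it is the certain event.

\begin{lemma}\label{lem:gap}
Let $k_+=\lfloor m/n\rfloor+5R+1$ and $k_-=\lceil m/n\rceil-2R$. Outside an event of probability at most $2e^{-nR/3}$, the event $E_{k_+,R}\cap E_{k_-,R}$ implies $\gap(h_m)\leq10R$.
\end{lemma}
\begin{proof}
The probability that $2nR$ or more balls arrive within time $R$ after a given ball is at most $e^{-nR/3}$. Exclude this for ball $m$ and, if it exists, for ball $m'=m-2nR$.

If $\max h_m\geq k_+$, then within time $R$ after ball $m$ there are at least $n(k_+-3R)>m+2nR$ balls, which was excluded. So $\max h_m\leq m/n+5R$.

If $k_->3R$, then $\max h_{m'}\geq k_-$, and ball $m$ arrives more than time $R$ after ball $m'$. So $\min h_m\geq k_--3R\geq m/n-5R$. This is trivially true if $k_-\leq 3R$.
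\end{proof}

\section{Bounds on the gap}\label{sec:gap}
By Proposition \ref{prop:grad}, we need to bound $\sum_c v(c)^2$ for a source of sum zero. The difficulty is that a probe may pass through very many cells between two visits to its birth vertex. The value it carries can then change a great deal at little cost in quadratic energy. This requires large sets $I_c$, and averaging over a large set lowers a second functional, a version of the Gini mean difference. Appendix \ref{app:B} combines the two effects so that $r_c$ cancels.

The result is expressed by
$$M(t)=C_1\big(\Delta\,t\,\rho(4t)\big)^{3/2},\qquad \Gamma(s)=\int_s^\infty\frac{M(t)}{t^3}\,dt,$$
where $C_1$ is the absolute constant of Lemma \ref{lem:level}. For $0<\lambda\leq1$ we have
\begin{equation}\label{eq:scale}
M(\lambda t)\leq\lambda^{3/2}M(t),\qquad \Gamma(\lambda s)\leq\lambda^{-1/2}\Gamma(s).
\end{equation}

\begin{proposition}\label{prop:key}
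Fix any filling order and $1\leq s\leq n$. Let $v$ be the difference of two positive potentials of mass one, both bounded by $2/s$, with sources in the levels $j,\dots,j+D$. Then $\sum_cv(c)^2\leq C\Gamma(s)$.
\end{proposition}
\begin{proof}
Let $J=\lceil C_2(\Delta D)^{3/2}\sqrt n\rceil$, and let $a_l$ be as in Lemma \ref{lem:restart}. That lemma and \eqref{eq:totvar} give, for $J<l\leq j-D-1$,
$$a_{l-J}\leq C\frac{\Delta D}{J}\Big((nJ)^{1/3}+\sqrt{\Delta Dn}\Big)a_l\leq\frac{a_l}2,$$
provided that $C_2$ is large. Put $l_k=j-D-1-kJ$, and call the cells with levels in $(l_{k+1},l_k]$ block $k$, for $k\geq0$. On block $k$, Lemma \ref{lem:restart} writes $v$ as a difference of positive potentials of mass at most $2^{-k}$, bounded by $2/s$. The same holds with mass one on the top block, formed by the levels in $(l_0,j+2D]$. Above it, $v$ vanishes.

Let $S$ be a block, and let $w\leq2/s$ be a positive potential of mass at most $\eta\leq1$. By Lemma \ref{lem:level} and \eqref{eq:scale},
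\begin{align*}
\sum_{c\in S}w(c)^2&\leq\frac{16\eta^2|S|}{n^2}+\int_{\{4\eta/n<\theta<2/s\}}2\theta M(\eta/\theta)\,d\theta\\
&\leq C\eta^2\frac Jn+2\eta^2\Gamma(\eta s/2)\leq C\eta^{3/2}\Gamma(s).
\end{align*}
Here we used $J/n\leq C\Gamma(n)$. Summing over the blocks finishes the proof.
\end{proof}

\subsection{Proofs of the main theorems}
Both proofs use the following estimate.

\begin{proposition}\label{prop:tail}
Let $1\leq R\leq D$ be an integer and let $1\leq s\leq n/4$ satisfy $Rb_R\geq8M(s)$. Then for every $m$,
$$\PP(\gap(h_m)>10R)\leq4n^2\exp\big(-\epsilon\min(R^2/\Gamma(s),\,Rs)\big)+2e^{-nR/3}.$$
\end{proposition}
\begin{proof}
Fix $k>3R$. Let $F_x$ be the average of $T_c$ over the $Rb_R$ cells of $B_R(x)\times\{k-2R,\dots,k-R-1\}$. Since neighboring loads differ by at most one,
$$T_{(x,k-3R)}\leq F_x\leq T_{(x,k)}.$$
Hence $E_{k,R}$ holds if $|F_x-F_y|\leq R$ for all $x,y$. By transitivity, $F_x-F_y$ has mean zero. By Proposition \ref{prop:grad}, Lemma \ref{lem:sup} and Proposition \ref{prop:key}, it satisfies the hypotheses of \eqref{eq:BL} with $\beta=2/s$ and $\alpha^2=C\Gamma(s)$. A union bound and Lemma \ref{lem:gap} give the claim.
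\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:1}.}

\smallskip\noindent\textbf{Step I} (The upper bound)\textbf{:}
We may assume $R\leq D$. Since $n\leq(\Delta+1)^D$, we have $\log n\leq\Delta D$. Take $s=C_3(\Delta D)^5$. Using $\rho\leq D$,
$$\Gamma(s)\leq\frac{2C_1}{\sqrt{C_3}\,\Delta D},\qquad M(s)\leq C_1C_3^{3/2}(\Delta D)^9.$$
Choose $C_3$ large, and then the constant in the theorem large. Proposition \ref{prop:tail} applies and bounds the probability by $n^{-2}$.

\smallskip\noindent\textbf{Step II} (The lower bound)\textbf{:}
Condition on $h_{m-Rn}$. Its average is $m/n-R$ and its gap is at most $D$, so at least $n/(D+1)$ vertices have load at most $m/n-R+1$. As $b_{2R}\leq b_R^2\leq\log^2n$, we can select at least $n/((D+1)\log^2n)$ of them for which the sets $B_R(x)$ are disjoint.

Each of these sets has no birth in the last $Rn$ steps with probability $(1-b_R/n)^{Rn}\geq n^{-1/4}$. These events are pairwise negatively correlated. By Chebyshev's inequality one of them occurs, except with probability at most $(D+1)n^{-3/4}\log^2n$.

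Let $x$ be the corresponding center. If $x$ receives no ball in these steps, then $h_m(x)\leq m/n-R+1$. Otherwise, the last ball it receives makes at least $R+1$ moves, so the birth vertex of that ball has load at least $h_m(x)+R$. In both cases $\gap(h_m)\geq R-1$.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{thm:2}.}
We may assume that $L$ is large. The lower bound follows from Theorem \ref{thm:1}(ii). Step I treats $d\geq3$. In the plane, Proposition \ref{prop:key} only gives a bound of order $n^{1/4}$. Steps II and III improve this in terms of the gap itself, and Step IV closes the resulting inequality.

\smallskip\noindent\textbf{Step I} (Dimensions $d\geq3$)\textbf{:}
For $t\geq1$ we have $\rho(4t)\leq C\min(t,n)^{1/d}$, so $M(t)\leq Ct^{3(d+1)/(2d)}$. For the values of $R$ below, we may take $s=\epsilon R^{2d/3}$ in Proposition \ref{prop:tail}.

If $d\geq4$, then $\Gamma(s)\leq CR^{(3-d)/3}$. The minimum in the exponent is at least $\epsilon R^{(d+3)/3}$, and we take $R=\lceil C(\log n)^{3/(d+3)}\rceil$. If $d=3$, then $\Gamma(s)\leq C\log n$, and we take $R=\lceil C\log n\rceil$.

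\smallskip\noindent\textbf{Step II} (Level sets in the plane)\textbf{:}
Let $d=2$ and $F=T_{(x,j)}-T_{(y,j)}$, and let $v=\nabla F$. Let $K$ be the least integer with $K\geq\log^2n$ and
$$\gap(h_m)\leq K\qquad\text{whenever }|m/n-j|\leq4n^3.$$
We claim that, outside an event of probability at most $e^{-\epsilon\log^4n}$,
\begin{equation}\label{eq:claim}
\sum_cv(c)^2\leq CK^{3/2}.
\end{equation}
Proposition \ref{prop:key} always gives $\sum v^2\leq C\Gamma(1)\leq Cn^{1/4}$, so we assume $K\leq n^{1/6}$.

Apply Lemma \ref{lem:tile}, with a union bound over the tiles and the possible values of $K$. Outside the exceptional event, every $K$-tile $Q$ that meets the levels $[j-3n^3,j+D]$ satisfies
\begin{equation}\label{eq:tile}
\sum_{c\in Q}r_c\leq CK|Q|,\qquad \max_{c\in Q}r_c\leq CK^2.
\end{equation}
The second bound holds because probes are within distance $K$ of their birth vertices.

Let $w$ be a positive potential of mass one that vanishes above level $j+D$ and has its source in levels at least $j-2n^3$. Put
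$$N(\theta)=|\{w>\theta\}|,\qquad W(\theta)=\sum_{c:\,w(c)>\theta}r_c.$$
By Lemma \ref{lem:level}, $N(\theta)\leq C\theta^{-9/4}$ for $\theta\geq4/n$. By \eqref{eq:pot}, every cell of $\{w>4/n\}$ is joined to the source by a chain of steps $c\mapsto c^+(i)$ within this set. Each step raises the level by at most $D+1$. So the set reaches at most $Cn^{11/4}$ levels below the source, and \eqref{eq:tile} applies to all tiles that meet it.

Let $4/n\leq\theta\leq K^{-6}$, $z\geq\theta$ and $A=\{w>z\}$. In a tile where $A$ has density at least $1/2$, we use the first bound in \eqref{eq:tile}. In any other tile, we use the second bound and the isoperimetric inequality of a box with sides at most $K^2$: the size of $A\cap Q$ is at most $CK^2$ times its edge boundary in $Q$. With Lemmas \ref{lem:edges} and \ref{lem:iso}, this gives
$$W(z)\leq CK|A|+CK^4\V(\one_A)\leq CK\theta^{-1/2}\V(\one_A).$$
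Let $\theta\leq a<b\leq2\theta$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality, the sum in \eqref{eq:clip} is at most $C\sqrt{\theta W(a)}$. Hence $U=1+\theta W$ satisfies
$$U(b)\leq C\Big(\frac{\theta}{b-a}\Big)^2K\theta^{-1/2}\,U(a)^{1/2}.$$
Iterating along the points $\theta(1+2^{-k})$, and using $U(\theta)<\infty$, we get $U(2\theta)\leq CK^2/\theta$. Moreover, \eqref{eq:clip} with $a=\theta$, $b=2\theta$ and Lemma \ref{lem:iso} give $\theta N(2\theta)\leq C\theta^{-1/2}(1+\sqrt{\theta W(\theta)})$. Therefore
\begin{equation}\label{eq:plane}
W(\theta)\leq CK^2\theta^{-2},\qquad N(\theta)\leq CK\theta^{-2}\qquad\text{for }16/n\leq\theta\leq K^{-6}.
\end{equation}

\smallskip\noindent\textbf{Step III} (Proof of \eqref{eq:claim})\textbf{:}
Let $J=\lceil C_4K^{3/2}n\rceil$. Let $S$ consist of the cells in at most $2J$ consecutive levels within $[j-3n^3,j+D]$. We split $S$ into the cells where $w\leq16/n$, the remaining cells where $w\leq K^{-6}$, and the rest. On the last two parts we sum over dyadic ranges of values of $w$.

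For the first two parts use \eqref{eq:energy} and the Cauchy--Schwarz inequality, with \eqref{eq:tile} and \eqref{eq:plane} respectively. For the third use \eqref{eq:holder} and $N(\theta)\leq C\theta^{-9/4}$. We obtain
$$\sum_{c\in S}\V_c(w)\leq C\big(\sqrt{KJ}+K\sqrt n+K^{9/2}\big).$$
The same splitting gives
$$\sum_{c\in S}w(c)^2\leq C\big(J/n+K\log n+K^{3/2}\big).$$
Since $D\leq\sqrt n$ and $K^3\leq\sqrt n$, the first bound and Lemma \ref{lem:restart} show that $a_{l-J}\leq a_l/2$ for all admissible $l\geq j-n^3$, provided that $C_4$ is large. Since $K\geq\log^2n$, the second bound is then at most $CK^{3/2}$.

Summing over blocks as in Proposition \ref{prop:key}, we see that the levels above $j-n^3$ contribute at most $CK^{3/2}$ to $\sum v^2$. The lower levels lie in blocks of index at least $n$ in the original proof of that proposition, so they contribute at most $C2^{-n}n^{1/4}$. This proves \eqref{eq:claim}.

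\smallskip\noindent\textbf{Step IV} (Closing the estimate)\textbf{:}
Let $q=2\log n$ and $\kappa=\sup_m\|\gap(h_m)\|_{L^q}\leq D$. The $L^q$ norm of a maximum of polynomially many variables is at most a constant times the largest of their norms. Thus $\|K\|_{L^q}\leq C(\kappa+\log^2n)$. We have $\E F=0$, and $\sum v^2\leq Cn^{1/4}$ on the exceptional event. So \eqref{eq:mom} and \eqref{eq:claim} give
$$\|T_{(x,j)}-T_{(y,j)}\|_{L^q}\leq C(\kappa+\log^2n)^{3/4}\log n\qquad\text{for all }x,y,j.$$

Given $m$, let $Z$ be the maximum of these differences over all $x,y$ and all $j$ with $|j-m/n|\leq5D+1$. Lemma \ref{lem:gap}, applied with each $R\leq D$, shows that $\gap(h_m)\leq10(Z+1)$ outside an event of probability $Ce^{-n/3}$. Hence
$$\kappa\leq C(\kappa+\log^2n)^{3/4}\log n,$$
and so $\kappa\leq C\log^4n$. Finally, $\PP(\gap(h_m)>e\kappa)\leq e^{-q}=n^{-2}$.\qed

\medskip
We end with two cases in which the order of the gap is determined.

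\begin{corollary}\label{cor:app}
The following hold with probability tending to one as $n\to\infty$, uniformly in $m$.
\begin{enumerate}[(i)]
\item On a family of vertex-transitive expanders of bounded degree, $\gap(h_m)=O(\log\log n)$, and $\gap(h_m)=\Theta(\log\log n)$ if $m\geq n\log\log n$.
\item On the hypercube, $\gap(h_m)=O(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i) we have $\min(\gamma^r,n/2)\leq b_r\leq(\Delta+1)^r$ for a fixed $\gamma>1$, and $D=O(\log n)$. So each part of Theorem \ref{thm:1} applies with a suitable $R$ of order $\log\log n$. In (ii) we have $\Delta=D=\log_2n$ and $b_{19}\geq\binom{\Delta}{19}$, so Theorem \ref{thm:1}(i) applies with $R=19$ for large $n$.
\end{proof}

\appendix
\section{Auxiliary results}\label{app:A}
The first three lemmas hold for every filling order. For a finitely supported function $g$ on cells, put
$$\V_c(g)=\int_{I_c}|g(c)-g(c^+(i))|\,d\mu(i),\qquad \V(g)=\sum_c\V_c(g).$$
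For a probe born at $y$, \emph{leg} $k$ is the part of its itinerary from $(y,k)$ to $(y,k+1)$. Leg $0$ is the part up to $(y,1)$. At any stage, the probe is on leg $h(y)$. Let $\V_{y,k}(g)$ be the total variation of $g$ along leg $k$, integrated over the probes born at $y$. Then $\V(g)=\sum_{y,k}\V_{y,k}(g)$.

\begin{lemma}\label{lem:edges}
For $k,r\geq1$ we have $|g(y,k)-g(y,k+1)|\leq\V_{y,k}(g)$, and
\begin{align}
\sum_{\{x,y\}:\,x\sim y}|g(x,k)-g(y,k)|&\leq\Delta\sum_y\V_{y,k}(g),\label{eq:hor}\\
\sum_x\sum_{y\in B_r(x)}|g(x,k)-g(y,k)|&\leq2\Delta rb_r\sum_y\V_{y,k}(g).\label{eq:pseudo}
\end{align}
\end{lemma}
\begin{proof}
The first claim is the triangle inequality. Let $x\sim y$, and suppose that $(x,k)$ is filled before $(y,k)$. Just before $(y,k)$ is filled, $h(x)=k$. The probes born at $x$ whose ordering at $(x,k+1)$ begins with $y$ are then at $(y,k)$. They have mass $1/\Delta$, and their leg $k$ contains both cells. For fixed $x$ and $k$, different $y$ give disjoint sets of probes. This proves \eqref{eq:hor}.

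For \eqref{eq:pseudo}, join each ordered pair at distance at most $r$ by a uniformly chosen geodesic. By transitivity, the expected number of steps leaving a vertex is the same for all vertices, so it is at most $rb_r$. Each edge is thus used at most $2rb_r$ times on average, and \eqref{eq:hor} applies.
\end{proof}

The next lemma adapts the isoperimetric argument of Coulhon and Saloff-Coste \cite{CS}.

\begin{lemma}\label{lem:iso}
Let $v$ be a positive potential of mass at most one, let $z\geq\theta\geq2/n$, and put $A=\{v>z\}$. Then $|A|\leq C\Delta\rho(2/\theta)\,\V(\one_A)$.
\end{lemma}
\begin{proof}
Let $r=\rho(2/\theta)$. By \eqref{eq:mass}, the probes positioned in $A$ have mass at most $1/\theta\leq b_r/2$ at every stage. Take $(x,k)\in A$ and the stage just after it is filled. Among the probes born in $B_r(x)$, a mass of at least $b_r/2$ is outside $A$. Each of them is on a leg $l$ with $|l-k|\leq r$. Hence
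$$\frac{b_r}2\leq\sum_{y\in B_r(x)}\Big(|\one_A(x,k)-\one_A(y,k)|+\sum_{|l-k|\leq r}\V_{y,l}(\one_A)\Big).$$
Sum over $(x,k)\in A$ and use \eqref{eq:pseudo}.
\end{proof}

\begin{lemma}\label{lem:restart}
Let $v$ be the potential of a source $\phi$ supported in levels at least $j$, with $\sum\phi=0$ and $\sum|\phi|\leq2$. For $1\leq l\leq j-D-1$, let $\sigma_l$ be the first stage at which $\min h=l$, and put $a_l=\|u_{\sigma_l}\|_1\leq2$.
\begin{enumerate}[(i)]
\item On the levels up to $l$ we have $v=v^+-v^-$, where $v^\pm$ are positive potentials of mass $a_l/2$. They are bounded by $\sup|v|$, vanish above level $l+D$, and have their sources in levels at least $l-D$.
\item If $D<J<l$ and $S$ is the set of cells with levels in $(l-J-D,l]$, then
$$a_{l-J}\leq C\frac{\Delta D}{J}\sum_{c\in S}\big(\V_c(v^+)+\V_c(v^-)\big).$$
\end{enumerate}
\end{lemma}
\begin{proof}
No cell in the support of $\phi$ is filled at stage $\sigma_l$. By \eqref{eq:mass}, $u_{\sigma_l}$ has integral zero and $a_l$ is nondecreasing in $l$. Note also that every cell on a leg $k\geq1$ has level in $(k-D,k+1]$.

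For (i), let $\phi^\pm(c)$ be the integral of the positive or negative part of $u_{\sigma_l}$ over the probes whose last filled position at stage $\sigma_l$ is $c$. These sources have mass $a_l/2$ and the stated support. Their potentials $v^\pm$ vanish on the cells that are unfilled at stage $\sigma_l$. On the filled cells, backward induction in \eqref{eq:pot} gives $v=v^+-v^-$ and $0\leq v^\pm\leq\sup|v|$.

For (ii), let $l-J\leq l'\leq l-D-1$ and $u=u_{\sigma_{l'}}$, and put
$$H=\sum_y\sum_{k=l'}^{l'+D}\V_{y,k}(v).$$
At stage $\sigma_{l'}$ all loads lie in $[l',l'+D]$. So for each $k$ in this range, the function $(y,\omega)\mapsto v(y,k)$ is within $H$ of $u$ in $L^1(\mu)$. By \eqref{eq:pseudo} with $r=D$,
$$a_{l'}\leq\frac1n\iint|u(i)-u(i')|\,d\mu\,d\mu\leq2H+2\Delta D\sum_y\V_{y,k}(v).$$
Averaging over $k$ gives $a_{l-J}\leq a_{l'}\leq4\Delta H$. Now sum over $\lfloor J/(D+1)\rfloor$ values of $l'$ spaced $D+1$ apart. The legs involved are distinct and lie in $S$.
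\end{proof}

The last lemma concerns the random process on the planar torus. Given an integer $2\leq K\leq n^{1/6}$, fix a partition of the torus into rectangles with sides between $K$ and $2K$. A \emph{$K$-tile} is the product of one of these rectangles with an interval of levels $(l,l+K^2]$, where $l$ is a multiple of $K^2$.

\begin{lemma}\label{lem:tile}
For such a tile $Q$, the following has probability at most $e^{-\epsilon K^2}$: we have $\gap(h_m)\leq K$ whenever $l-D\leq m/n\leq l+K^2+D$, and yet $\sum_{c\in Q}r_c>CK^5$.
\end{lemma}
\begin{proof}
Under the condition on the gap, the cells of $Q$ are filled during the at most $3K^2n$ steps with $l-K\leq m/n\leq l+K^2+K$. We consider these steps and stop if the gap exceeds $K$. Fix $x_0$ in the rectangle and put
$$\chi(x)=e^{-\operatorname{dist}(x,x_0)/(4K)},\qquad f=h_m-\frac mn,\qquad \Psi_m=\sum_x\chi(x)f(x)^2.$$
Then $\sum\chi\leq CK^2$, $|f|\leq K$ and $0\leq\Psi_m\leq CK^4$.

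Suppose that the next ball is born at $x$ and fills the cell $c$ above $y$. It makes $\ell=f(x)-f(y)\leq K$ moves, so $|\chi(x)-\chi(y)|\leq\chi(y)\ell/(2K)$. With expectations conditional on the past, $\E\chi(y)\leq CK^2/n$ and
$$\E(\Psi_{m+1}-\Psi_m)\leq2\E\big[\chi(y)f(y)-\chi(x)f(x)\big]+\frac{CK^2}n\leq-\E[\chi(y)\ell]+\frac{CK^2}n.$$
Given $y$, each birth vertex has probability at most $1/r_c$, and $r_c\leq CK^2$. Therefore $\E[\ell\mid y]\geq\epsilon\sqrt{r_c}-C\geq\epsilon' r_c/K-C$ for some constant $\epsilon'>0$.

It follows that the variables $\Psi_{m+1}-\Psi_m+\epsilon'\chi(y)r_c/K$ have conditional means at most $CK^2/n$. They are bounded in absolute value by $CK\chi(y)+CK^3/n$, so their conditional variances are at most $CK^4/n$. By Freedman's inequality, their sum is at most $CK^4$ except with probability $e^{-\epsilon K^2}$. Since $\chi$ is bounded below on the rectangle, this gives $\sum_{c\in Q}r_c\leq CK^5$.
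\end{proof}

\section{Level sets of potentials}\label{app:B}
Fix any filling order, and let $v$ be a positive potential with source $\phi$ of mass at most one. For $i\in I_c$, let $u'(i)=v(c^+(i))+\phi(c)/r_c$ be the value just before the averaging over $I_c$. Put
$$Y_c=\int_{I_c}|u'-v(c)|\,d\mu,\qquad\text{so that}\qquad\V_c(v)\leq Y_c+\phi(c).$$
The proof of \eqref{eq:gini} below follows the decreasing rearrangement under averaging, an idea that goes back to Lov\'asz and Simonovits \cite{LS} in the study of mixing times.

\begin{lemma}
For every $\theta>0$,
\begin{gather}
\sum_{c:\,v(c)\leq\theta}\frac{Y_c^2}{r_c}\leq8\theta,\label{eq:energy}\\
\sum_{c:\,v(c)\geq\theta}r_cY_c\leq\frac4\theta,\qquad\sum_cr_cY_c\leq4n.\label{eq:gini}
\end{gather}
If $S$ is a finite subset of $\{\theta<v\leq4\theta\}$ or of $\{v\leq4/n\}$, then
\begin{equation}\label{eq:holder}
\sum_{c\in S}Y_c\leq6|S|^{1/3}.
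\end{equation}
Finally, if $\theta\leq a<b\leq2\theta$, then
\begin{equation}\label{eq:clip}
\int_{(a+b)/2}^b\V(\one_{\{v>z\}})\,dz\leq\frac{C\theta}{b-a}+\sum_{c:\,a<v(c)\leq4\theta}Y_c.
\end{equation}
\end{lemma}
\begin{proof}
We follow $u_t$ backward in $t$, starting from $u_t=0$.

Let $\Phi(0)=\Phi'(0)=0$ and $\Phi''=\one_{[0,\theta]}$. Adding the source raises $\int\Phi(u)\,d\mu$ by at most $\theta$ in total. Averaging over $I_c$ lowers it by $\int_{I_c}\beta_\theta(u',v(c))\,d\mu$, where
$$\beta_\theta(p,p')=\Phi(p)-\Phi(p')-\Phi'(p')(p-p')\geq0.$$
So these decrements sum to at most $\theta$. If $v(c)\leq\theta$, the decrement is at least $\frac12\int_{I_c}(v(c)-u')_+^2\,d\mu$. Since $\int_{I_c}(v(c)-u')_+\,d\mu=Y_c/2$, this is at least $Y_c^2/(8r_c)$. This proves \eqref{eq:energy}.

For \eqref{eq:gini}, take $\lambda=1/\theta$ or $\lambda=n$, and put
$$\Lambda(u)=\sup_\pi\int u\,(\lambda-\pi)_+\,d\mu,$$
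where $\pi$ ranges over the measure preserving maps from the probes to $[0,n]$. The supremum is attained by any $\pi$ that sorts $u$ in decreasing order. Averaging does not increase $\Lambda$, which is convex and invariant under rearrangement. Adding the source raises it by at most $\lambda$ in total.

Consider the averaging over $I_c$, where $v(c)\geq\theta$ if $\lambda=1/\theta$. Choose a $\pi$ that sorts the function $u$ obtained after averaging, maps $I_c$ to an interval, and sorts $u'$ within $I_c$. This interval lies in $[0,\lambda]$, because $\mu\{u\geq v(c)\}\leq\lambda$ by \eqref{eq:mass}. Testing the function before averaging with the same $\pi$, we see that $\Lambda$ drops by at least
$$\int_{I_c}(u'-v(c))(\lambda-\pi)\,d\mu=\frac14\iint_{I_c\times I_c}|u'(i)-u'(i')|\,d\mu\,d\mu\geq\frac{r_cY_c}4.$$
This proves \eqref{eq:gini}. Since $Y_c^3=(Y_c^2/r_c)(r_cY_c)$, H\"older's inequality now gives \eqref{eq:holder}.

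The left side of \eqref{eq:clip} equals $\V(\psi\circ v)$, where $\psi(p)$ is the length of $[0,p]\cap[(a+b)/2,b]$. It is at most
$$1+\sum_c\int_{I_c}|\psi(u')-\psi(v(c))|\,d\mu.$$
A cell with $a<v(c)\leq4\theta$ contributes at most $Y_c$. For any other cell, $\psi(u')\neq\psi(v(c))$ forces $\beta_{4\theta}(u',v(c))\geq(b-a)^2/8$. The integrand is then at most $4\beta_{4\theta}(u',v(c))/(b-a)$. So the other cells contribute at most $16\theta/(b-a)$ in total.
\end{proof}

The remaining two proofs are iterations over level sets in the manner of De Giorgi and Stampacchia, see \cite{St}.

\begin{lemma}\label{lem:level}
There is an absolute constant $C_1$ in the definition of $M$ such that every positive potential $v$ of mass at most $\eta$ satisfies
$$|\{v>\theta\}|\leq M(\eta/\theta)\qquad\text{for }\theta\geq4\eta/n.$$
Moreover, for every finite set $S$ of cells,
\begin{equation}\label{eq:totvar}
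\sum_{c\in S}\V_c(v)\leq C\eta\big(|S|^{1/3}+\sqrt{\Delta Dn}\big).
\end{equation}
\end{lemma}
\begin{proof}
By scaling, let $\eta=1$. Put $N(z)=|\{v>z\}|$, which is finite, and let $\theta\geq2/n$. Combine Lemma \ref{lem:iso}, \eqref{eq:clip} and \eqref{eq:holder}, noting that $N(a)\geq1$ unless $N(b)=0$. For $\theta\leq a<b\leq2\theta$ we get
$$N(b)\leq C\Big(\frac\theta{b-a}\Big)^2\frac{\Delta\rho(2/\theta)}{\theta}\,N(a)^{1/3}.$$
Iterating along the points $\theta(1+2^{-k})$ gives $N(2\theta)\leq C(\Delta\rho(2/\theta)/\theta)^{3/2}$. This is the first claim.

For \eqref{eq:totvar}, apply \eqref{eq:holder} to $S\cap\{v\leq4/n\}$ and to the sets $\{\theta<v\leq4\theta\}$ with $\theta=4^k/n$, $k\geq1$. Then sum the bounds $N(\theta)^{1/3}\leq C\sqrt{\Delta D/\theta}$.
\end{proof}

\begin{lemma}\label{lem:sup}
Let $\phi$ be the uniform probability distribution on a set of $P$ cells. If $s\leq n/4$ and $P\geq8M(s)$, then the potential of $\phi$ is at most $2/s$.
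\end{lemma}
\begin{proof}
Let $v$ be the potential, let $z_k=2(1-2^{-k})/s$, and let $\eta_k$ be the mass of $\phi$ on $\{v>z_k\}$. Write $v=v'+v''$, where $v'$ is the potential of this part of $\phi$. On its own source, $v''\leq v\leq z_k$, so $v''\leq z_k$ everywhere. Hence $\{v>z_{k+1}\}\subseteq\{v'>2^{-k}/s\}$.

If $\eta_k\leq8^{-k}$, then Lemma \ref{lem:level} and \eqref{eq:scale} give
$$\eta_{k+1}\leq\frac{M(4^{-k}s)}P\leq8^{-k}\frac{M(s)}P\leq8^{-k-1}.$$
By induction, $\eta_k\leq8^{-k}$ for all $k$. So $\eta_k=0$ for large $k$, and then $v=v''\leq z_k\leq2/s$.
\end{proof}

\end{document}
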